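\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\qed}{\hspace*{\fill}\rule{3mm}{3mm}\medskip}
\newcommand{\Pf}{\noindent {\em Proof.} }
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}

\title{Curvature Estimates for the Ricci Flow\\ from One Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper gives a short proof of the local curvature estimates of R.~Ye
\cite{Ye} for the Ricci flow
\begin{equation}
\frac{\partial g}{\partial t}=-2Ric
\end{equation}
in dimension $n$. These estimates turn smallness of the scale invariant
integral of $|Rm|^{n/2}$ over moving geodesic balls into pointwise bounds for
$Rm$. We derive all of them from a single application of the maximum principle,
which is carried out in full below.

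We begin with the terminology, most of which is that of \cite{Ye}. The manifold
$M$ may have a boundary, and its metrics need not be complete.

\head{Notations} The distance of $g(t)$ is written $d(x,y,t)$, its closed balls
$B(x,r,t)$, their volumes $V(x,r,t)$, and its volume element $dq$. We put
\[
I(x,r,t)=\int_{B(x,r,t)}|Rm|^{\frac n2}(\cdot,t)\,dq .
\]
Here $|Rm|$ is the tensor norm, so that
$|Ric(\xi,\xi)|\le (n-1)|Rm||\xi|^2$. The number $d_{g(t)}(x,\partial M)$ is the
supremum of the radii $r$ for which $B(x,r,t)$ is a compact subset of the
interior of $M$. The constants in the statements are Ye's:
\[
\alpha_n=\frac{1}{40(n-1)},\qquad \epsilon_0=\frac1{42},\qquad
\epsilon_1=\frac{\epsilon_0}{\sqrt{1+2\alpha_n\epsilon_0^2}} .
\]

\head{Definition} (Perelman \cite{P}) A flow is {\it $\kappa$-noncollapsed on the
scale $\rho$} if $V(x,r,t)\ge\kappa r^n$ for every ball $B(x,r,t)$ with $r<\rho$
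on which $|Rm|(\cdot,t)\le r^{-2}$.

\medskip
The three theorems share the following setting: $g$ is a smooth Ricci flow on
$M\times[0,T)$, where $n=\dim M\ge3$ and $0<T\le\infty$, and $x_0\in M$ and
$r_0>0$ satisfy $r_0<d_{g(t)}(x_0,\partial M)$ for all $t\in[0,T)$. The first
theorem treats noncollapsed flows.

\head{Theorem A} {\it For every $\kappa>0$ there exist positive constants
$\delta_0(n,\kappa)$ and $C_0(n,\kappa)$ for which the following holds. Suppose
that $g$ is $\kappa$-noncollapsed on a scale $\rho\ge r_0$, and that
$I(x_0,r_0,t)\le\delta_0$ for all $t\in[0,T)$. Let $0<t<T$ and
$r(t)=\epsilon_1\min\{r_0,\sqrt t\}$. Then
\begin{equation}\label{A1}
|Rm|(x,t)\le\alpha_nt^{-1}+(\epsilon_0r_0)^{-2}
\end{equation}
if $d(x_0,x,t)<\epsilon_0r_0$, and
\begin{equation}\label{A2}
|Rm|(x,t)\le C_0\max\Big\{\frac1{r_0^2},\frac1t\Big\}
\sup_{0\le s\le t} I\big(x,\tfrac12r(t),s\big)^{\frac2n}
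\end{equation}
if $d(x_0,x,t)\le\frac12r(t)$.}

\medskip
The second theorem allows collapsing. The integrals are compared with volume
ratios, at all nearby centers and all small radii.

\head{Theorem B} {\it There exist positive constants $\delta_0(n)$ and $C_0(n)$
for which the following holds. Suppose that
\[
I(x,r,t)\le\delta_0\,r^{-n}V(x,r,t)
\]
for all $t\in[0,T)$, $0<r\le\frac12r_0$ and $x\in B(x_0,\frac12r_0,t)$. Let
$0<t<T$ and $r(t)=\epsilon_1\min\{r_0,\sqrt t\}$. Then (\ref{A1}) holds if
$d(x_0,x,t)<\epsilon_0r_0$, and
\begin{equation}\label{B2}
|Rm|(x,t)\le C_0\sup_{0\le s\le t}
\left(\frac{I(x,\frac19r(t),s)}{V(x,\frac19r(t),s)}\right)^{\frac2n}
\end{equation}
if $d(x_0,x,t)\le\frac12r(t)$.}

\medskip
In the third theorem one ball at each time suffices, at the price of a lower
Ricci bound.

\head{Theorem C} {\it There exist positive constants $\delta_0(n)$ and $C_0(n)$
for which the following holds. Suppose that, for all $t\in[0,T)$, we have
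$Ric\ge-(n-1)r_0^{-2}g$ on $B(x_0,r_0,t)$ and
\[
I(x_0,r_0,t)\le\delta_0\,r_0^{-n}V(x_0,r_0,t).
\]
Let $0<t<T$ and $r(t)=\epsilon_1\min\{\frac12r_0,\sqrt t\}$. Then
\begin{equation}\label{C1}
|Rm|(x,t)\le\alpha_nt^{-1}+(\tfrac12\epsilon_0r_0)^{-2}
\end{equation}
if $d(x_0,x,t)<\frac12\epsilon_0r_0$. If $d(x_0,x,t)\le\frac12r(t)$, then
(\ref{B2}) holds with this $r(t)$, and so does}
\begin{equation}\label{C3}
|Rm|(x,t)\le C_0\Big(\frac{r_0}{r(t)}\Big)^2\sup_{0\le s\le t}
\left(\frac{I(x_0,r_0,s)}{V(x_0,r_0,s)}\right)^{\frac2n}.
\end{equation}

These are Theorems A, B and C of \cite{Ye}, except that the last two are stated
there with the extra hypothesis $r_0\le diam_{g(t)}(M)$, which we do not need. In
Theorem A we obtain the explicit dependence $\delta_0=c(n)\kappa$ and
$C_0=C(n)\kappa^{-2/n}$.

Ye's proof uses Perelman's point selection and distance distortion lemma
\cite[Sections 10 and 8]{P} to find a parabolic neighborhood of controlled
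curvature. It then bounds the Sobolev constant of this neighborhood and runs
Moser's iteration. Later variants under a local entropy bound, due to Chan, Chen
and Lee \cite{CCL}, rely on Moser's iteration and on point selection with a
blow-up argument. It is also known that Shi's local derivative estimate \cite{S}
can take the place of the iteration in $\epsilon$-regularity theorems; compare
Chen and Wang \cite{CW}. That route still consists of three arguments: one selects
a point, one controls the distance distortion to get a parabolic neighborhood,
and one proves Shi's estimate on that neighborhood with a cutoff function.

Here these three arguments are replaced by one, about as long as the third alone.
Take $r_0=1$, and let
\[
w=t\,\big(1-d(x_0,x,t)^2\big)^2,\qquad N=\max\, w|Rm| .
\]
The key observation is that the tautological bound $|Rm|\le N/w$, although it
blows up at the parabolic boundary, is enough to make $w$ itself a good cutoff
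function. This yields $w^3|\nabla Rm|^2\le C(1+N)N^2$ with no assumption on the
curvature. Hence $|Rm|$ is nearly constant on a ball around the point where $N$
is attained, and integration over that ball bounds $N$. The proof needs no
Sobolev inequality, injectivity radius bound, iteration or limit of flows, and it
does not quote Shi's estimate or Perelman's lemmas.

The techniques we use have the following sources. The Bernstein method for the
Ricci flow is due to Bando \cite{B} and Shi \cite{S}, and we localize it in the
manner of Ecker and Huisken \cite{EH}. The computation of the heat operator on
the distance function follows \cite[Lemma 8.3(a)]{P}, with a barrier as in Calabi
\cite{Ca}. Maximizing a weighted curvature is a classical device; see Choi and
Schoen \cite{CS}. The closest precedent for our gradient estimate is Hamilton's
proof of Shi's estimate with the comparison function $C(1-d^2)^{-2}+t^{-1}$,
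recorded by Huang \cite{Hu}. There a uniform curvature bound on the ball is
assumed. What we add is the product weight $w$ and the removal of that
assumption.

We take for granted only the variation formulas for the energy of a curve, the
Bishop--Gromov theorem, and Hamilton's evolution inequalities (\ref{evol}) below.

\section{A Weighted Gradient Estimate}

Call a ball $B(x,r,t)$ {\it admissible} if $r<d_{g(t)}(x,\partial M)$, and {\it
regular} if in addition $|Rm|(\cdot,t)\le r^{-2}$ on it. The center of an
admissible ball is joined to each of its points by a minimizing geodesic. If
$B(x,r,t)$ is admissible and $d(x,y,t)+\sigma\le r$, then $B(y,\sigma,t)$ is
admissible. For admissible balls we use the scale invariant quantity
\[
E(x,r,t)=r^2\left(\frac{I(x,r,t)}{V(x,r,t)}\right)^{\frac2n}.
\]
Write $\Box=\partial_t-\Delta_{g(t)}$. By \cite[Section 13]{H} there is
$c=c(n)>0$ such that every Ricci flow satisfies
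\begin{equation}\label{evol}
\Box|S|^2\le-2|\nabla S|^2+c\,|Rm||S|^2
\qquad\mbox{for } S=Rm \mbox{ and } S=\nabla Rm .
\end{equation}

Throughout this section $g$ is a smooth Ricci flow on $M\times[a,b]$, where
$0<b-a\le R^2$, and $B(x_0,R,t)$ is admissible for all $t\in[a,b]$. Put
$d=d(x_0,x,t)$. The set $K=\{(x,t):d\le R\}$ is compact and $d$ is continuous on
it (Lemma \ref{compact}). On $K$ we define
\[
w=(t-a)\Big(1-\frac{d^2}{R^2}\Big)^2,\qquad N=\max_K\,w|Rm|,\qquad
\Lambda=C_1(1+N),
\]
where $C_1=c+15n+576$. Both theorems of this section are invariant under
parabolic rescaling and time translation. In their proofs we therefore take
$R=1$ and $a=0$, so that $t\le1$ and $w=t(1-d^2)^2$.

\begin{theo}\label{grad}
On $K$ we have $w^3|\nabla Rm|^2\le4\Lambda N^2$.
\end{theo}

\Pf The function
\[
G=w^3|\nabla Rm|^2+2\Lambda w^2|Rm|^2
\]
attains its maximum over $K$ at some $(x_1,t_1)$. We show that
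$G(x_1,t_1)\le4\Lambda N^2$. We may assume $w(x_1,t_1)>0$, that is, $t_1>0$ and
$d_1=d(x_0,x_1,t_1)<1$.

\head{Claim} {\it Near $(x_1,t_1)$ there is a smooth function $v$ with
$0<v\le w$ such that, at $(x_1,t_1)$,}
\begin{equation}\label{cutoff}
v=w,\qquad \Box v\le5n(1+N),\qquad |\nabla v|^2\le16v .
\end{equation}

\noindent{\it Proof of the Claim.} Geodesics, exponential maps and parallel
transport refer to $g(t_1)$. Let $\gamma:[0,1]\to M$ be a minimizing geodesic
from $x_0$ to $x_1$, constant if $x_1=x_0$. Extend each small $\xi\in T_{x_1}M$
to a parallel field $\xi(\lambda)$ along $\gamma$, and set
\[
\gamma_\xi(\lambda)=\exp_{\gamma(\lambda)}\big(\lambda\,\xi(\lambda)\big),\qquad
h(\exp_{x_1}\xi,\,t)=\int_0^1|\gamma_\xi'|^2_{g(t)}\,d\lambda .
\]
The function $h$ is smooth near $(x_1,t_1)$. Since $\gamma_\xi$ joins $x_0$ to
$\exp_{x_1}\xi$, we have $h\ge d^2$, with equality at $(x_1,t_1)$. The variation
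$\epsilon\mapsto\gamma_{\epsilon\xi}$ has variation field $\lambda\xi(\lambda)$,
and its transversal curves are geodesics. So at $(x_1,t_1)$ the first variation
formula gives $\nabla h=2\gamma'(1)$. The second variation formula, summed over
an orthonormal basis, and the flow equation give
\[
\Delta h=2n-2\int_0^1\lambda^2Ric(\gamma',\gamma')\,d\lambda,\qquad
\partial_th=-2\int_0^1Ric(\gamma',\gamma')\,d\lambda .
\]
Now $|\gamma'|=d_1<1$ and $d(x_0,\gamma(\lambda),t_1)=\lambda d_1$. By the
definition of $N$, for $0\le\lambda<1$,
\[
Ric(\gamma',\gamma')\le\frac{(n-1)N}{t_1(1-\lambda^2d_1^2)^2}
\le\frac{(n-1)N}{t_1(1-\lambda^2)(1-d_1^2)} .
\]
The factor $1-\lambda^2$ cancels in the integral:
\[
-\Box h=2n+2\int_0^1(1-\lambda^2)Ric(\gamma',\gamma')\,d\lambda
\le2n+\frac{2(n-1)N}{t_1(1-d_1^2)} .
\]
Let $v=t(1-h)^2$. Near $(x_1,t_1)$ we have $d^2\le h<1$, hence $0<v\le w$. At
$(x_1,t_1)$ we have $v=w$, $|\nabla v|^2=16t_1d_1^2\,v\le16v$, and
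\[
\Box v=(1-h)^2-2t_1(1-h)\Box h-2t_1|\nabla h|^2\le1+4n+4(n-1)N .
\]
This proves the Claim.

\medskip
Let $(S,k)$ be $(Rm,2)$ or $(\nabla Rm,3)$. At $(x_1,t_1)$ we use (\ref{evol}),
the bound $v|Rm|\le N$, Young's inequality and (\ref{cutoff}) to get
\begin{align*}
\Box(v^k|S|^2)
&\le-2v^k|\nabla S|^2+(cN+k\,\Box v)\,v^{k-1}|S|^2
 +4kv^{k-1}|\nabla v||S||\nabla S|\\
&\le-v^k|\nabla S|^2
 +\Big(cN+k\,\Box v+4k^2\frac{|\nabla v|^2}{v}\Big)v^{k-1}|S|^2\\
&\le-v^k|\nabla S|^2+\Lambda v^{k-1}|S|^2 .
\end{align*}
The smooth function $\tilde G=v^3|\nabla Rm|^2+2\Lambda v^2|Rm|^2$ is at most
$G$ and agrees with $G$ at $(x_1,t_1)$. It therefore has a local maximum there.
As $t_1>0$ and $x_1$ is an interior point of $M$, at $(x_1,t_1)$ we find
\[
0\le\Box\tilde G\le-\Lambda v^2|\nabla Rm|^2+2\Lambda^2v|Rm|^2 .
\]
Thus $v^3|\nabla Rm|^2\le2\Lambda v^2|Rm|^2\le2\Lambda N^2$ at this point, and
$G(x_1,t_1)\le4\Lambda N^2$. \qed

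It follows that $N$ is detected by a single ball in a single time slice. Set
$C_2=2048\,C_1$.

\begin{theo}\label{ball}
There is a regular ball $B(y,\sigma,s)$ with $s\in[a,b]$ and
$d(x_0,y,s)+\sigma\le R$ such that
\[
\frac{N}{1+N}\le C_2\,E(y,\sigma,s).
\]
\end{theo}

\Pf If $N=0$, any small enough ball around $x_0$ will do. Otherwise let $N$ be
attained at $(y,s)$, and put
\[
Q=|Rm|(y,s),\qquad W=w(y,s),\qquad \sigma=\frac1{32}\sqrt{\frac W\Lambda},
\]
so that $N=QW$. With $u=1-d(x_0,y,s)^2$ we have $W=su^2\le u^2$, hence
$\sigma\le\frac14u\le\frac12(1-d(x_0,y,s))$. In particular
$d(x_0,y,s)+\sigma\le1$. On $B=B(y,\sigma,s)$ the function $d^2$ exceeds its
value at $y$ by at most $2\sigma\le\frac12u$, so $w\ge\frac14W$ there. By Theorem
\ref{grad},
\[
|\nabla Rm|\le2\sqrt\Lambda\,N\Big(\frac W4\Big)^{-\frac32}=\frac{Q}{2\sigma}
\qquad\mbox{on }B .
\]
Integration along minimizing geodesics from $y$ gives
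$\frac12Q\le|Rm|\le\frac32Q$ on $B$. Finally,
\[
\sigma^2Q=\frac{N}{1024\,C_1(1+N)}\le\frac12 .
\]
So the upper bound on $|Rm|$ shows that $B$ is regular, and the lower bound shows
that $E(y,\sigma,s)\ge\frac12\sigma^2Q=N/(C_2(1+N))$. \qed

\section{A General Curvature Estimate}

Theorems A, B and C are all special cases of the next result. Set
$\eta_0=\alpha_n/(4C_2)$.

\begin{theo}\label{main}
Let $g$ be a smooth Ricci flow on $M\times[0,t_0]$ such that $B(x_0,R,s)$ is
admissible for all $s\in[0,t_0]$. Let $0\le\eta\le\eta_0$, and suppose that
\begin{equation}\label{hyp}
E(y,\sigma,s)\le\eta\quad\mbox{for all regular balls with }
d(x_0,y,s)+\sigma\le R .
\end{equation}
Let $0<t\le t_0$ and $m(t)=\min\{R,\sqrt t\}$.

\noindent{\rm (a)} If $d(x_0,x,t)\le\frac12R$, then
\[
|Rm|(x,t)\le4C_2\,\eta\,m(t)^{-2}\le\alpha_n\,m(t)^{-2}.
\]
{\rm (b)} If $d(x_0,x,t)\le\frac18R$ and $0<r\le\frac14m(t)$, then there is
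$s\in[t-r^2,t]$ such that $B(x,r,s)$ is regular and
\[
|Rm|(x,t)\le256\,C_2\left(\frac{I(x,r,s)}{V(x,r,s)}\right)^{\frac2n}.
\]
\end{theo}

\Pf (a) Apply Theorem \ref{ball} on $[t-m(t)^2,t]$. By (\ref{hyp}) we get
$N/(1+N)\le C_2\eta\le\frac12$. Hence $N\le1$, and then $N\le2C_2\eta$. Since
$w(x,t)\ge\frac9{16}m(t)^2$, the estimate follows.

(b) We first check that $B(x,r,s)$ is regular for every $s\in[t-r^2,t]$. For
such $s$ we have $m(s)\ge\frac12m(t)\ge r$, so (a) gives
\[
|Rm|(\cdot,s)\le\alpha_nr^{-2}\qquad\mbox{on }B(x_0,\tfrac12R,s).
\]
Fix a minimizing $g(t)$-geodesic from $x_0$ to $x$, and let $\ell(s)$ be its
$g(s)$-length. As long as $\ell(s)\le\frac12R$, the curve lies in
$B(x_0,\frac12R,s)$, and the flow equation gives $|\ell'|\le\ell/(40r^2)$. Going
backwards from $\ell(t)\le\frac18R$, we conclude that
$\ell(s)\le\frac18e^{1/40}R<\frac14R$ on all of $[t-r^2,t]$. Thus
$d(x_0,x,s)+r\le\frac12R$, and $B(x,r,s)$ is regular.

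Now apply Theorem \ref{ball} with center $x$ and radius $\frac14r$ on
$[t-\frac1{16}r^2,t]$. The weight is at most $\frac1{16}r^2$, with equality at
$(x,t)$, and $|Rm|\le r^{-2}$ on its domain. So $N\le1$, and we obtain a ball
$B(y,\sigma,s)$ with $d(x,y,s)+\sigma\le\frac14r$ and
\[
\tfrac1{16}r^2|Rm|(x,t)\le N\le2C_2\,E(y,\sigma,s)\le16\,C_2\,E(x,r,s).
\]
The last step is volume comparison (Lemma \ref{volume}) in the regular ball
$B(x,r,s)$. \qed

Below, $R$ is always chosen so that $r(t)=\epsilon_1\min\{2R,\sqrt t\}$, and
$t_0$ is the time $t$ under consideration. Since $\epsilon_1<\epsilon_0=\frac1{42}$,
we have $r(t)\le\frac1{21}m(t)$. Hence both (a) and (b) apply when
$d(x_0,x,t)\le\frac12r(t)$ and $0<r\le r(t)$. Moreover (a) implies
\begin{equation}\label{pointwise}
|Rm|(x,t)\le\alpha_nt^{-1}+(2\epsilon_0R)^{-2}
\qquad\mbox{if }d(x_0,x,t)<2\epsilon_0R .
\end{equation}

\section{Proof of Theorem A}

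Take $R=\frac12r_0$ and $\delta_0=\kappa\,\eta_0^{n/2}$.

\head{Proof of the estimate (\ref{A1})} A regular ball $B(y,\sigma,s)$ with
$d(x_0,y,s)+\sigma\le R$ has radius less than $\rho$, so its volume is at least
$\kappa\sigma^n$. Therefore
\[
E(y,\sigma,s)^{\frac n2}\le\kappa^{-1}I(x_0,r_0,s)\le\eta_0^{\frac n2}.
\]
This is (\ref{hyp}) with $\eta=\eta_0$, and (\ref{pointwise}) is (\ref{A1}).

\head{Proof of the estimate (\ref{A2})} Use Theorem \ref{main}(b) with
$r=\frac12r(t)<\rho$. The ball $B(x,r,s)$ it provides is regular, so
$V(x,r,s)\ge\kappa r^n$. Since
$r^{-2}=4\epsilon_1^{-2}\max\{r_0^{-2},t^{-1}\}$, we get (\ref{A2}) with
$C_0=1024\,C_2\,\epsilon_1^{-2}\kappa^{-2/n}$. \qed

\section{Proof of Theorem B}

Take $R=\frac12r_0$ and $\delta_0=\eta_0^{n/2}$. The hypothesis of Theorem B
contains (\ref{hyp}) with $\eta=\eta_0$. So (\ref{pointwise}) gives (\ref{A1}),
and Theorem \ref{main}(b) with $r=\frac19r(t)$ gives (\ref{B2}) with
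$C_0=256\,C_2$. \qed

\section{Proof of Theorem C}

Take $R=\frac14r_0$, $\delta_0=(\eta_0/8)^{n/2}$ and $C_0=256\,C_2$. Fix $t$. By
Lemma \ref{volume}, condition (\ref{hyp}) holds on $[0,t]$ with
\[
\eta=8\sup_{0\le s\le t}E(x_0,r_0,s)\le\eta_0 .
\]
Now (\ref{pointwise}) is (\ref{C1}), and Theorem \ref{main}(b) with
$r=\frac19r(t)$ gives (\ref{B2}). Theorem \ref{main}(a) gives
$|Rm|(x,t)\le4C_2\,\eta\,r(t)^{-2}$ for $d(x_0,x,t)\le\frac12r(t)$, which implies
(\ref{C3}). \qed

\bigskip
\noindent{\bf\Large Appendices}
\appendix

\section{Moving Balls}

Since the metrics need not be complete, we record the following routine fact.

\begin{lem}\label{compact}
Let $g(t)$, $t\in[a,b]$, be a smooth family of metrics such that every
$B(x_0,R,t)$ is admissible. Then $K=\{(x,t):d(x_0,x,t)\le R\}$ is compact, and
$d(x_0,x,t)$ is continuous on $K$.
\end{lem}

\Pf Fix $t_1\in[a,b]$ and $R<R_1<R_2<d_{g(t_1)}(x_0,\partial M)$, and let
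$1<\theta<R_2/R_1$. For $t$ near $t_1$ we have
$\theta^{-2}g(t_1)\le g(t)\le\theta^2g(t_1)$ on the compact set
$B'=B(x_0,R_2,t_1)$. A curve from $x_0$ of length less than $R_1$ in either
metric then cannot leave $B'$. It follows that $B(x_0,R,t)\subset B'$, and that
$\min\{d(x_0,\cdot,t),R_1\}$ and $\min\{d(x_0,\cdot,t_1),R_1\}$ differ at most by
the factor $\theta$. As $\theta$ can be taken arbitrarily close to $1$, the
function $\min\{d,R_1\}$ is continuous at each point of $M\times\{t_1\}$. Since
$t_1$ is arbitrary, $K$ is closed and $d$ is continuous on $K$. Locally in time
$K$ lies in a compact set, so it is compact. \qed

\section{Volume Comparison}

In this appendix the time is fixed and omitted from the notation.

\begin{lem}\label{volume}
Let $B(x,r)$ be an admissible ball on which $Ric\ge-(n-1)r^{-2}g$. If
$d(x,y)+\sigma\le\frac14r$, then $E(y,\sigma)\le8E(x,r)$.
\end{lem}

\Pf Let $\beta=(\sinh1)^{n-1}$. If $0<\rho_1\le\rho_2$ and $d(x,z)+\rho_2\le r$,
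the Bishop--Gromov theorem \cite[Chapter III]{Ch} bounds
$V(z,\rho_2)/V(z,\rho_1)$ by the corresponding ratio in the space form of
curvature $-r^{-2}$. That ratio is at most $\beta(\rho_2/\rho_1)^n$, because
$\lambda\le\sinh\lambda\le\lambda\sinh1$ on $[0,1]$. We use this for $z=x$ and
for $z=y$, together with $B(x,\frac14r)\subset B(y,\frac12r)$:
\[
V(x,r)\le4^n\beta\,V(x,\tfrac14r)\le4^n\beta\,V(y,\tfrac12r)
\le\beta^2\Big(\frac{2r}\sigma\Big)^nV(y,\sigma).
\]
Since $I(y,\sigma)\le I(x,r)$, we get $E(y,\sigma)\le4\beta^{4/n}E(x,r)$, and
$\beta^{4/n}<(\sinh1)^4<2$. \qed

\end{document}
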